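# Batalin-Vilkovisky quantization of four-dimensional supergravity to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the renormalized quantum master equation of Fredenhagen and Rejzner can be solved to all orders in $\hbar$ for every ungauged supergravity in four dimensions, with any number of supersymmetries and any matter content. The same holds for compact semisimple gaugings whose vector fields admit no invariant linear or cubic form. In particular, local supersymmetry has no perturbative anomaly in $N=8$ supergravity or in its $SO(8)$ gauging. The solution is locally covariant on Ricci-flat globally hyperbolic spacetimes, and its construction uses neither off-shell multiplets nor a regularization. The main ingredient is a vanishing theorem for the Lorentz invariant cohomology of the supertranslation algebra, which we derive from Bott's theorem on Grassmannians.

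## 1 Introduction

The formalism of Batalin and Vilkovisky [BV] grew out of the problem of quantizing supergravity, where the gauge transformations close only modulo the field equations. It expresses the gauge invariance of the quantum theory by one condition, the quantum master equation (QME). Fredenhagen and Rejzner [FR] gave this condition a precise meaning in renormalized Lorentzian field theory. They replaced the singular BV Laplacian by the anomaly of the Master Ward Identity [BD, Ho], and reduced the construction of a solution to a cohomological problem for the classical BV operator. Their framework also accommodates open gauge algebras [Fr]. It does not tell us whether the equation has a solution for extended supergravity.

One way to settle this would be a regularization which respects supersymmetry. None is known for these theories, and dimensional reduction is inconsistent [Si]. The other way is to compute the obstruction group. For renormalizable theories with rigid supersymmetry, power counting leaves finitely many candidates, and these have been analyzed [MPW, Ma, BBS]. In supergravity the dimension of the candidates grows with the loop order, and each of them is an infinite series in the fields.

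The closest earlier work is that of Brandt [Br1, Br2], who computed the local BRST cohomology of minimal $N=1$ supergravity. He used auxiliary fields and the special structure of $N=1$ multiplets. For $N=8$ such a formulation is not available. The analysis of its ultraviolet behaviour starts from supersymmetric Ward identities, under the proviso that they are not anomalous [BHS, BS]. Anomalies of the duality group were treated in [BHN]. We know of no earlier proof that local supersymmetry itself survives renormalization in this theory.

In this paper we prove that it does, for all $N$ at once. Theorem 3.3 states that the obstruction group vanishes at every loop order, and Theorem 4.2 gives the resulting solution of the QME. The theorems cover all ungauged supergravities, including that of Cremmer and Julia [CJ], and a large class of gauged ones, including that of de Wit and Nicolai [dWN].

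The reduction of the problem to the cohomology of the supersymmetry algebra follows Brandt's strategy. We carry it out on shell, in the spinor variables which are used to classify linearized counterterms [EFK]. These variables carry an action of $GL_n$, where $n$ is the number of fields (see [HM]). Lorentz invariance then places the problem on the Grassmannian of two-planes in $\mathbb C^n$. The passage to the Grassmannian within a range of degrees is an elementary case of a standard argument of geometric invariant theory [Te, HL].

The new observation is that only bundles with even-degree cohomology occur, whereas anomalies have odd degree. A duality which exchanges the number of fields with the number of supersymmetries, together with two explicit computations, settles the degrees outside this range.

## 2 Supersymmetry of the free fields

### 2.1 Massless multiplets

Let $G=SL_2(\mathbb C)\times SL_2(\mathbb C)$ be the complexified Lorentz group, with spinor representations $\Sigma,\tilde\Sigma$, and let $D=\mathbb C[\partial_{\alpha\dot\alpha}]$. Consider finitely many free massless fields on Minkowski space. Let $\mathcal W$ be the space of their linear gauge invariant local expressions at the origin, modulo the field equations. It is spanned by the totally symmetrized derivatives of the spinorial field strengths [PR], so that
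$$\mathcal W=\bigoplus_\sigma\mathcal O_\sigma\otimes H_\sigma .$$
Here $\mathcal O_\sigma\subset\mathbb C[\lambda_\alpha,\tilde\lambda_{\dot\alpha}]$ consists of the polynomials with $\#\lambda-\#\tilde\lambda=2\sigma$, and $H_\sigma$ is the multiplicity space of the helicity $\sigma$. The derivative $\partial_{\alpha\dot\alpha}$ acts as $\lambda_\alpha\tilde\lambda_{\dot\alpha}$. The *weight* of a polynomial is half its degree.

The supertranslation algebra $\mathfrak n$ has the nontrivial bracket $\{Q^A_\alpha,\bar Q_{\dot\alpha B}\}=\delta^A_BP_{\alpha\dot\alpha}$, where $A,B=1,\dots,N$. It acts on
$$R_n=\mathbb C[\lambda_{i\alpha},\tilde\lambda_{i\dot\alpha}]\otimes\Lambda[\eta^A_i],\qquad i=1,\dots,n,$$
by
$$Q^A_\alpha=\sum_i\lambda_{i\alpha}\eta_i^A,\qquad \bar Q_{\dot\alpha A}=\sum_i\tilde\lambda_{i\dot\alpha}\frac{\partial}{\partial\eta^A_i},\qquad P_{\alpha\dot\alpha}=\sum_i\lambda_{i\alpha}\tilde\lambda_{i\dot\alpha}.$$
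These operators commute with $GL_n$, which acts on $\lambda$ by the defining representation and on $\tilde\lambda,\eta$ by its dual.

**Lemma 2.1.** *Suppose that $\mathfrak n$ acts Lorentz covariantly on $\mathcal W$, with $P=\partial$ and with supercharges of weight $\frac12$. Then the graded symmetric power $\mathrm{Sym}^n\mathcal W$ is a direct summand of a finite sum of copies of $R_n$, up to changes of parity.*

*Proof.* The bihomogeneous components of $\mathbb C[\lambda,\tilde\lambda]$ are inequivalent irreducible $G$-modules. On each of them covariance and weight force $Q^A_\alpha=\lambda_\alpha a^A$ and $\bar Q_{\dot\alpha A}=\tilde\lambda_{\dot\alpha}b_A$, with maps $a^A,b_A$ between the multiplicity spaces. These maps depend only on the helicity, because the supercharges commute with $P$. They satisfy the canonical anticommutation relations, so $\bigoplus H_\sigma$ is a sum of copies of $\Lambda[\eta]$. Hence $\mathcal W$ is a sum of eigenspaces of $\#\lambda-\#\tilde\lambda-\#\eta$ in $R_1$. The claim follows from $R_n=R_1^{\otimes n}$. ∎

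The cohomology of $\mathfrak n$ with values in $R_n$ is that of the complex
$$C_{n,N}=R_n\otimes\mathbb C[\varepsilon^\alpha_A,\bar\varepsilon^{\dot\alpha A}]\otimes\Lambda[\xi^{\alpha\dot\alpha}]$$
with the differential
$$\varepsilon\cdot Q+\bar\varepsilon\cdot\bar Q+\xi\cdot P-\varepsilon^\alpha_A\bar\varepsilon^{\dot\alpha A}\frac{\partial}{\partial\xi^{\alpha\dot\alpha}} .$$
The degree is $k=\#\varepsilon+\#\bar\varepsilon+\#\xi$. The differential preserves
$$p=\#\lambda-\#\varepsilon-\#\xi,\qquad q=\#\tilde\lambda-\#\bar\varepsilon-\#\xi ,$$
and the weight of a cochain is $(p+q)/2$. We write $\mathcal H^k_{n,N}$ for the $G$-invariant part of the cohomology.

On invariant cochains $p$ and $q$ are even. For $n\le1$ they also satisfy $p,q\le0$, because all indices of a single spinor $\lambda$ must be contracted with ghosts.

The complex has two symmetries. The first exchanges dotted with undotted variables and $\eta$ with $\partial/\partial\eta$, and therefore $p$ with $q$. The second is the substitution
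$$\lambda\leftrightarrow\varepsilon,\qquad\tilde\lambda\leftrightarrow\bar\varepsilon,\qquad\xi'=-\partial/\partial\xi,\qquad\partial/\partial\xi'=-\xi ,$$
under which the top element $\xi^4$ becomes the unit of $\Lambda[\xi']$. It preserves the form of the differential, and so it identifies $C_{n,N}$ with $C_{N,n}$. Since $\#\xi'=4-\#\xi$, the gradings transform as
$$p'=-p-4,\qquad q'=-q-4,\qquad k'=k+p+q+4 .\tag{2.1}$$
We call this the *duality*. It preserves the parity of the degree of invariant cochains.

### 2.2 Translations

For a $D$-module $Z$ let $\mathsf P^j(Z)=\mathrm{Tor}^D_{4-j}(Z,\mathbb C)$ be the cohomology of $\xi\cdot P$ on $\Lambda[\xi]\otimes Z$. We write $\mathsf P^j_n$ for $\mathsf P^j(\mathbb C[\lambda_i,\tilde\lambda_i])$. The filtration of $C_{n,N}$ by $\#\varepsilon+\#\bar\varepsilon$ gives a spectral sequence with first page
$$\mathsf P^j_n\otimes\Lambda[\eta]\otimes\mathbb C[\varepsilon,\bar\varepsilon],\qquad d_1=\varepsilon\cdot Q+\bar\varepsilon\cdot\bar Q .\tag{2.2}$$

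**Lemma 2.2.**

*(a) For $n\ge3$, $\mathsf P^j_n=0$ unless $j=4$.*

*(b) For $n=2$, $\mathsf P^j_2=0$ for $j\le2$, and*
$$\mathsf P^3_2=\bigoplus_{m\ge0}\mathbb C[\mu_\alpha,\tilde\mu_{\dot\alpha}]_m\otimes\mathbb C[u_1,u_2]_{m+2},$$
*where the subscripts denote polynomial degrees. The variables act by $\lambda_{i\alpha}=\mu_\alpha u_i$ and $\tilde\lambda_{i\dot\alpha}=\tilde\mu_{\dot\alpha}\epsilon_{ij}u_j$. The summand $m=0$ has $p=q=-2$.*

*(c) For $n=1$, $\mathsf P^0_1=\mathsf P^1_1=0$. With the Lorentz scalars $a=\xi^2\lambda^2$ and $z=\xi^3\lambda\tilde\lambda$, the spinor $b^{\dot\alpha}=(\xi^3\lambda)^{\dot\alpha}$, and their conjugates $\tilde a,\tilde b$, one has*
$$\mathsf P^2_1=\mathbb C[\lambda]a\oplus\mathbb C[\tilde\lambda]\tilde a,$$
$$0\to\mathbb Cz\to\mathsf P^3_1\to\big(\mathbb C[\lambda]\otimes b\big)\oplus\big(\mathbb C[\tilde\lambda]\otimes\tilde b\big)\to0,$$
$$0\to\mathsf P^4_1\to\big(\mathbb C[\lambda]\oplus\mathbb C[\tilde\lambda]\big)\xi^4\to\mathbb C\xi^4\to0 .$$
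*Here $\tilde\lambda$ acts as zero on $\mathbb C[\lambda]$, and conversely.*

*Proof.* (a) The part of $\{P=0\}$ on which the matrix $\lambda$ has rank $r$ has dimension $r(n+2-r)+2(n-r)$. For $n\ge3$ this is at most $4n-4$. So the four components of $P$ form a regular sequence.

(b) The components of $P$ are four of the $2\times2$ minors of the $2\times4$ matrix $(\lambda\,|\,\epsilon\tilde\lambda)$. The other two are $\det\lambda$ and $\det\tilde\lambda$, and
$$\tilde\lambda\det\lambda,\ \lambda\det\tilde\lambda\in(P).\tag{2.3}$$
Let $I$ be the ideal of all six minors in the polynomial ring $R$. It has codimension three, and by (2.3) the module $I/(P)$ is supported in codimension four. Hence the first nonzero Koszul cohomology is
$$\mathsf P^3_2=\mathrm{Ext}^3(R/(P),R)=\mathrm{Ext}^3(R/I,R).$$
This is the canonical module of the cone over $\mathbb P^1\times\mathbb P^3$, which has the stated form. The bidegree of its generators is read off from the last term of the Eagon-Northcott complex [We].

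(c) For $\sigma\ge\frac12$ the massless field equation and its compatibility condition give the minimal free resolution
$$0\to D\otimes S^{2\sigma-2}\Sigma\to D\otimes S^{2\sigma-1}\Sigma\otimes\tilde\Sigma\to D\otimes S^{2\sigma}\Sigma\to\mathcal O_\sigma\to0,$$
where $S^{-1}\Sigma=0$. The module $\mathcal O_0$ is resolved by the wave operator. The listed elements are nontrivial cocycles which represent the generators of these resolutions. The module structure follows from their bidegrees. ∎

We shall also need the module $\overline{\mathcal W}=\mathcal O_2\oplus\mathcal O_{-2}$ of jets of the Weyl tensor. It satisfies
$$\mathsf P^0(\mathrm{Sym}\,\overline{\mathcal W})^G=\mathbb C,\qquad \mathsf P^j(\mathrm{Sym}\,\overline{\mathcal W})^G=0\quad(j=1,2,3).\tag{2.4}$$
Indeed, the summand $\mathrm{Sym}^0$ contributes only $1$ and $\xi^4$. For $\mathrm{Sym}^1$ the resolution above contains no Lorentz scalar. For $\mathrm{Sym}^2$, the scalars in $\mathsf P^3_2$ are quadratic in the spinors, while $\mathrm{Sym}^2\overline{\mathcal W}$ starts in degree eight. The higher powers are covered by (a).

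### 2.3 Reduction to the Grassmannian

Let $GL_2$ act on the undotted indices, and let $\lambda^\circ_{i\alpha}=\delta_{i\alpha}$. The stabilizer of $\lambda^\circ$ in $GL_n\times GL_2$ is isomorphic to a parabolic subgroup of $GL_n$, with Levi factor $GL_2\times GL_{n-2}$.

**Lemma 2.3.** *Let $n\ge2$ and let $C=\mathbb C[\lambda]\otimes X$ be a complex with a $\mathbb C[\lambda]$-linear, $GL_n\times GL_2$-equivariant differential. Let $X$ be nonnegatively graded, finite dimensional in each degree, and a sum of $GL_2$-submodules of tensor powers $(\Sigma^*)^{\otimes m}$. Put $p=\#\lambda-m$.*

*Suppose that the fibre complex at $\lambda^\circ$ has cohomology only in even degrees, and that the subgroup $SL_2$ of the Levi factor acts trivially on this cohomology. Then the $SL_2$-invariant cohomology of $C$ with $p>2-2n$ lies in even degrees.*

*Proof.* The set $M^\circ$ of matrices $\lambda$ of rank two is a principal $GL_2$-bundle over $\mathrm{Gr}=\mathrm{Gr}(2,n)$. Denote the tautological bundle by $\mathcal S$ and the Schur functors by $S_{(a,b)}$. Then
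$$H^i(M^\circ,\mathcal O)=\bigoplus_{a\ge b}S_{(a,b)}\Sigma\otimes H^i(\mathrm{Gr},S_{(a,b)}\mathcal S^*).$$

Bott's theorem [We, Ch. 4] says the following about the irreducible homogeneous bundle with weight $\nu\in\mathbb Z^n$. Put $\rho=(n-1,\dots,0)$. If $\nu+\rho$ has a repeated entry, the bundle has no cohomology. Otherwise it has cohomology in exactly one degree, the number of inversions of $\nu+\rho$.

Apply this to $\nu=(a,b,0,\dots,0)$. For $b\ge0$ only $H^0$ occurs, and by the Cauchy formula these summands form $\mathbb C[\lambda]$. For $2-n\le b\le-1$ there is no cohomology. So $\mathbb C[\lambda]\to R\Gamma(M^\circ,\mathcal O)$ is a quasi-isomorphism on all isotypic components with $b\ge2-n$.

An invariant in $S_{(a,b)}\Sigma\otimes(\Sigma^*)^{\otimes m}$ requires $m\ge a-b$, and therefore $p=a+b-m\le2b$. For $p>2-2n$ only components with $b\ge2-n$ contribute. In this range the invariant cohomology of $C$ is thus its invariant hypercohomology on $M^\circ$.

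The latter is the hypercohomology of a complex of homogeneous vector bundles on $\mathrm{Gr}$. The fibre of this complex is the fibre complex of $C$, twisted by a character. By assumption its cohomology bundles lie in even degrees, and they are filtered by irreducible bundles with weights $(l,l,\nu_3,\dots,\nu_n)$.

For such a weight the first two entries of $\nu+\rho$ are consecutive integers. If no entry is repeated, every other entry is larger than both or smaller than both, so the number of inversions is even. The hypercohomology spectral sequence therefore has no terms of odd total degree. ∎

We first apply this to one chirality. Let $Y_{n,N}=\mathbb C[\lambda,\varepsilon]\otimes\Lambda[\eta]$, with differential $\varepsilon\cdot Q$ and degree $\#\varepsilon$.

**Lemma 2.4.** *For all $n,N\ge0$ the $SL_2$-invariant cohomology of $Y_{n,N}$ lies in even degrees.*

*Proof.* For $n\ge2$ the fibre differential at $\lambda^\circ$ is multiplication by $\varepsilon^\alpha_A\eta^A_\alpha$. Its cohomology lies in degree zero, and it is $\prod_A\eta^A_1\eta^A_2$ times the exterior algebra of $\eta_3,\dots,\eta_n$. So Lemma 2.3 proves the claim for $p=\#\lambda-\#\varepsilon>2-2n$. For $n\le1$ there are no invariants in this range.

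The exchange of $\lambda$ and $\varepsilon$ identifies $Y_{n,N}$ with $Y_{N,n}$. It reverses the sign of $p$ and shifts the degree by the even number $p$. The claim therefore also holds for $p<2N-2$.

Only $n+N\le2$ remains. If $n=0$ or $N=0$, all invariant cochains have even degree. If $n=N=1$, only $p=0$ remains. There the invariants form $\mathbb C[e]\otimes\Lambda[\eta]$, where $e=\varepsilon^\alpha\lambda_\alpha$, and the differential $e\eta$ has cohomology only in degree zero. ∎

**Proposition 2.5.** *For odd $k$, $\mathcal H^k_{n,N}$ can be nonzero only in bidegrees with*
$$2N-6\le p,\,q\le2-2n .$$

*Proof.* We show that there are no odd classes with $p>2-2n$. For $n\le1$ there are no invariant cochains in this range. For $n\ge2$ we fix $q$, take invariants under the dotted $SL_2$, and apply Lemma 2.3.

At $\lambda^\circ$ we have $Q^A_\alpha=\eta^A_\alpha$ and $P_{\alpha\dot\alpha}=\tilde\lambda_{\alpha\dot\alpha}$, where the index $\alpha$ on the right stands for $i=1,2$. Set $\varepsilon=\tilde\lambda_1=\tilde\lambda_2=0$ and take the coefficient of $\xi^4\prod_A\eta_1^A\eta_2^A$. This is a chain map from the fibre complex to the dotted version of $Y_{n-2,N}$, shifted by four.

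The map is a quasi-isomorphism. To see this, filter by $\#\bar\varepsilon$. On the associated graded complex only the Koszul differential $\varepsilon^\alpha_A\eta^A_\alpha+\xi^{\alpha\dot\alpha}\tilde\lambda_{\alpha\dot\alpha}$ remains, and our map is the projection onto its cohomology. The map is also invariant under the $SL_2$ in the Levi factor. Together with Lemma 2.4 this verifies the hypotheses of Lemma 2.3.

The first symmetry of the complex gives the same bound for $q$. The duality (2.1) turns these upper bounds into the lower bounds. ∎

### 2.4 The cohomology in degree five

**Lemma 2.6.** *Let $N\ge0$ and let $k$ be odd. Then $\mathcal H^k_{1,N}$ can be nonzero only if $p,q\le-2$ and $k+p+q\in\{-1,-3\}$.*

*Proof.* We use (2.2) and the long exact sequences given by Lemma 2.2(c).

For the modules $\mathbb C[\lambda]a$, $\mathbb C[\lambda]\otimes b$ and $\mathbb C[\lambda]\xi^4$, the operator $\bar Q$ acts as zero. The complex is then $Y_{1,N}\otimes\mathbb C[\bar\varepsilon]$, tensored with the generator. By Lemma 2.4 its invariant classes have even $\#\varepsilon$. Invariance forces $\#\bar\varepsilon$ to be odd for $b$ and even in the other two cases. So all these classes have even total degree, and the same holds for the conjugate modules.

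Odd classes can therefore come only from the two trivial modules. For $\mathbb Cz$ we have
$$k=3+\#\varepsilon+\#\bar\varepsilon,\qquad p=-2-\#\varepsilon,\qquad q=-2-\#\bar\varepsilon .$$
The module $\mathbb C\xi^4$ contributes through the connecting homomorphism, which raises the degree by one. This gives
$$k=5+\#\varepsilon+\#\bar\varepsilon,\qquad p=-4-\#\varepsilon,\qquad q=-4-\#\bar\varepsilon .$$
Both families satisfy the stated conditions. ∎

**Theorem 2.7.** *For all $N\ge1$ and $n\ge0$,*
$$\mathcal H^5_{n,N}=0 .$$
*Moreover:*

- *$\mathcal H^0_{n,N}=0$ for $n\ge1$, and $\mathcal H^1_{n,N}=0$ for all $n$.*
- *$\mathcal H^2_{n,N}=0$ for $n\ge2$. For $n=0$ it is spanned by the scalars $\varepsilon\varepsilon$ and $\bar\varepsilon\bar\varepsilon$, and for $n=1$ it embeds in $(\mathbb Ca\oplus\mathbb C\tilde a)\otimes\Lambda[\eta]$. These classes have weight $-1$.*
- *All classes in $\mathcal H^3_{n,N}$ have weight at most zero.*

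*Proof.* The statements for $k\le3$ follow from (2.2), Lemma 2.2, and the bound $p,q\le0$ for $n\le1$. Now let $k=5$.

*The case $N\ge3$.* Proposition 2.5 leaves only $n\le1$ with $p,q\ge0$. For $n=0$ there are no such cochains of positive degree, and for $n=1$ Lemma 2.6 applies.

*The case $N=1$.* The duality maps the group to an odd cohomology group of $C_{1,n}$ with $k'+p'+q'=k-4=1$. This group vanishes by Lemma 2.6.

*The case $N=2$.* Proposition 2.5 leaves $-2\le p,q\le2-2n$. For $n=0$ we have $k\le-p-q\le4$. For $n=1$ we have $k+p+q\ge1$, which Lemma 2.6 excludes. There remains $n=2$ with $p=q=-2$, where two terms of (2.2) have degree five.

The term with $\mathsf P^4_2$ contains one supersymmetry ghost, say $\varepsilon$. Then $\#\lambda=3$ and $\#\tilde\lambda=2$. Lorentz invariance forces a factor $\det\tilde\lambda$, so the term vanishes by (2.3).

For the term with $\mathsf P^3_2$, put $e_A=\varepsilon_A^\alpha\mu_\alpha$ and $\bar e^A=\bar\varepsilon^{\dot\alpha A}\tilde\mu_{\dot\alpha}$. The invariants with $p=q=-2$ form the complex
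$$\bigoplus_{m\ge0}\mathbb C[e,\bar e]_m\otimes H^0(\mathbb P^1,\mathcal O(m+2))\otimes\Lambda[\eta],\qquad d_1=e_Au_i\eta_i^A+\bar e^A\epsilon_{ij}u_j\frac\partial{\partial\eta^A_i},$$
and we need its cohomology at $m=2$.

At $u=(1,0)$ the differential is the Koszul differential $e_A\eta^A_1-\bar e^A\partial/\partial\eta^A_2$, which is exact for $m>0$. By homogeneity the corresponding complex of bundles on $\mathbb P^1$ is a resolution of its kernel at $m=0$. Its terms have no $H^1$. So the complex of sections computes the cohomology of one sheaf on $\mathbb P^1$, and this vanishes in degree two. ∎

## 3 Classical BV complex of supergravity

### 3.1 The models

A *background* is a Ricci-flat, globally hyperbolic, four-dimensional spin spacetime. We expand around it, with constant scalars and all other fields zero, and we fix the local Lorentz symmetry by a symmetric vierbein. The fields are a symmetric tensor $h$, $N\ge1$ gravitini $\psi$, one-forms $A$, and finitely many spinors and scalars. The ghosts of diffeomorphisms, supersymmetries and vector gauge transformations are $\xi$, $\varepsilon$ and $c$.

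A compact group $K$ with semisimple Lie algebra $\mathfrak k$ acts linearly on the fields and trivially on $h$. The one-forms take values in a real $K$-module $U=\mathfrak k\oplus U_0$, where $\mathfrak k$ acts trivially on $U_0$. Gauge couplings, masses and the scalar potential are controlled by a formal parameter $g$. The theory is *ungauged* if $K$ is trivial and $g$ is absent.

We absorb Newton's constant into $\hbar$ and assign weights to the components in a spin frame as follows.

| $h$, $A$, scalars | $\psi$, spinors | $\xi$, $c$ | $\varepsilon$ | $\nabla$, $g$ | curvature | coframe $\theta^a$ |
|---|---|---|---|---|---|---|
| $0$ | $\frac12$ | $-1$ | $-\frac12$ | $1$ | $2$ | $-1$ |

The antifield of a field of weight $w$ has weight $2-w$. The antibracket then raises the weight by two.

By a *supergravity* we mean an action and a set of gauge transformations leaving it invariant, with the following properties.

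**S1.** Both are covariant, $K$-equivariant formal power series in the fields and in $g$, with local coefficients. The action has weight $-2$ and the transformations preserve the weight. At $g=0$ the action starts with the usual quadratic action of massless fields of helicity at most two, and the transformations start with the usual linearized ones.

**S2.** The undifferentiated ghost $c$ enters the transformations only through the linear rotation $g\,c^It_I$, where the $t_I$ are the generators of $\mathfrak k$.

**S3.** On Minkowski space and at $g=0$, evaluate the part of the transformations which is linear in the fields on Killing vectors and constant spinors. This gives a faithful representation on $\mathcal W$ of the $N$-extended super-Poincaré algebra $\mathfrak p=\mathfrak{so}_4(\mathbb C)\ltimes\mathfrak n$, in which the Killing vectors act by Lie derivatives.

These properties hold for the standard ungauged supergravities with arbitrary matter [FvP, CJ]. They also hold for gaugings of a compact semisimple group which fixes the expansion point of the scalars, such as [dWN]. We make no assumption on off-shell closure.

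### 3.2 Local forms

On a Ricci-flat spacetime the jets of the curvature are freely generated by the symmetrized derivatives of the Weyl spinors [PR], that is, by $\overline{\mathcal W}$. Consider the graded commutative algebra generated by $\overline{\mathcal W}$, $\theta^a$, $g$, and the symmetrized covariant derivatives of all fields, ghosts and antifields. We omit the undifferentiated $U_0$-components of $c$.

Let $\Omega$ be the space of $G\times K$-invariant formal power series in the fields and in $g$ with these generators. We always work in a fixed weight. The exterior derivative is $d=\theta^a\nabla_a$.

A four-form is *null*, written $\omega\sim0$, if its Euler-Lagrange derivatives vanish. We denote by $\mathcal L$ the space of four-forms in $\Omega$ modulo null forms. Its elements are actions in the sense of [FR].

**Lemma 3.1.** *Let $\omega\in\Omega$ be a $j$-form, each of whose terms contains a field, ghost or antifield. Suppose that $d\omega=0$ if $j<4$, and that $\omega\sim0$ if $j=4$. Then $\omega$ is exact, up to a linear combination of the forms $g^l\,dc^{I_1}\cdots dc^{I_j}$ with indices in $U_0$.*

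*Proof.* For a fixed number of fields and a fixed power of $g$, the weight bounds the number of curvature factors. By induction on this number it suffices to treat the leading part, on which $d$ is the Koszul differential $\theta^a\partial_a$.

The jets of a field form a free $D$-module. The exception is a $U_0$-ghost, whose jets form the maximal ideal $\mathfrak m\subset D$. The monomials with a given field content thus form a direct summand of a tensor product of free modules, copies of $\mathfrak m$, and $X=\mathrm{Sym}\,\overline{\mathcal W}$.

For any module $Z$, the module $D\otimes Z$ with the diagonal action is free, and $\mathrm{Tor}_0(D\otimes Z)=Z$. The sequence $0\to\mathfrak m\to D\to\mathbb C\to0$ therefore gives
$$\mathrm{Tor}_i(\mathfrak m\otimes Z)=\mathrm{Tor}_{i+1}(Z)\quad(i\ge1),\qquad\ker\big(\mathrm{Tor}_0(\mathfrak m\otimes Z)\to\mathrm{Tor}_0(D\otimes Z)\big)=\mathrm{Tor}_1(Z).\tag{3.1}$$
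By Euler's identity, the null forms modulo the exact ones are the kernel of the map on $\mathrm{Tor}_0$ induced by the inclusions $\mathfrak m\subset D$.

If the product contains a free factor, this kernel and all higher Tor groups vanish. Otherwise the module is $\mathfrak m^{\otimes m}\otimes X$ with $m\ge1$, and by (3.1) the obstruction in form degree $j$ lies in $\mathsf P^{j-m}(X)$. By (2.4) this space has an invariant only for $j=m$, and the invariant corresponds to the product of $j$ factors $dc$. ∎

### 3.3 Extended action and gauge fixing

**Proposition 3.2.** *A supergravity has an extended action $S\in\mathcal L$ of ghost number zero and weight $-2$, with $\{S,S\}\sim0$. Its derivative with respect to the undifferentiated ghost $c^I$ is $gJ_I$, where $J_I$ is the quadratic functional which generates the rigid action of $t_I$.*

We prove this in the appendix. The classical BV operator $s=\{\cdot,S\}$ acts on $\Omega$, preserves the weight, and satisfies $s^2=sd+ds=0$.

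To fix the gauge we add trivial pairs of antighosts and multiplier fields: $(\bar\xi,B')$ and $(\bar c,B)$ of weight $1$, and $(\beta,b)$ of weight $\frac12$. With $\not\nabla=\gamma^a\nabla_a$, we use the gauge fixing fermion
$$\Psi=\int\Big[\kappa_1\bar\xi^a\big(\nabla^bh_{ab}-\tfrac12\nabla_ah^b{}_b+\tfrac12B'_a\big)+\kappa_2\,\bar c\big(\nabla^aA_a+\tfrac12B\big)+\kappa_3\,\bar\beta\not\nabla\big(\gamma^a\psi_a+\tfrac12b\big)\Big].$$
The associated canonical transformation is an automorphism of $\Omega$, so it does not affect the cohomology of $s$.

Let $S_0$ be the quadratic part of the transformed action without antifields and without $g$. We complete the squares in $B'$, $B$ and $b$, and choose $\kappa_1,\kappa_2$ as in the Feynman gauge. We choose $\kappa_3$ so that the gravitino operator becomes
$$\gamma^{abc}\nabla_b-\tfrac12\gamma^a\not\nabla\gamma^c=-\tfrac12\gamma^c\not\nabla\gamma^a=(\mathsf u\not\nabla\mathsf u)^{ac},\qquad(\mathsf u\psi)_a=\psi_a-\tfrac12\gamma_a\gamma^b\psi_b .$$
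Since $\mathsf u^2=1$, this is equivalent to the Dirac operator twisted with the cotangent bundle. The shifted field $b$ is the Nielsen-Kallosh ghost and obeys a Dirac equation.

Thus $S_0$ is a sum of normally hyperbolic, Dirac and algebraic terms. The same formulas define a free theory on every globally hyperbolic spin spacetime.

### 3.4 The cohomology in ghost number one

**Theorem 3.3.** *Consider a supergravity which satisfies one of the following conditions:*

*(a) it is ungauged;*

*(b) $U$ has no nonzero $K$-invariant linear or cubic form.*

*Then $H^1(s,\mathcal L)$ vanishes in every weight $w\ge0$.*

*Proof.* **Step 1: descent.** Let $a_4$ have ghost number one and weight $w\ge0$, and let $sa_4\sim0$. We use Lemma 3.1 to solve $sa_j+da_{j-1}=0$ successively for $j=4,\dots,1$.

The $j$-form $sa_j$ has ghost number $6-j$, so an exceptional term can occur only for $j=3$. It would be $d_{IJL}\,dc^Idc^Jdc^L$, with a $K$-invariant symmetric tensor on $U_0$. In case (a) this is excluded because it has weight $-3$. In case (b) it is excluded by hypothesis. Finally $sa_0=0$, since it is a closed zero-form of positive ghost number.

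Hence $\sum_ja_j$ is a cocycle of $s+d$ of total degree five, where the total degree is the sum of ghost number and form degree. If this cocycle is exact, its four-form part gives $a_4\sim sb$ for some $b$. It remains to show that $H^5(s+d,\Omega)$ vanishes in weight $w$.

**Step 2: a filtration.** We give degree $3$ to $g$, degree $2$ to the elements of $\overline{\mathcal W}$, and degree $-2$ to the undifferentiated $\mathfrak k$-ghosts $c^I$. All other generators have degree $1$. The resulting filtration is complete, and by Proposition 3.2
$$s+d=s_0+(s_1+d'+g\,d_{\mathfrak k})+\text{terms which raise the degree by at least two}.$$
Here $s_0$ and $s_1$ come from the quadratic and cubic terms of the flat theory at $g=0$, and $d'=\theta^a\partial_a$. Both $s_1$ and $d'$ are understood to annihilate the $c^I$. The operator $d_{\mathfrak k}$ is the Chevalley-Eilenberg differential of $\mathfrak k$. The three terms in brackets raise the degree by one. It suffices to show that the second page of the spectral sequence vanishes in total degree five and weight $w$.

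The cohomology of $s_0$ on the generators is well known [BBH, Br2]. The trivial pairs drop out, and the antifields cancel the field equations and the Noether identities. The gauge dependent jets cancel the derivatives of the ghosts. What remains is $\mathcal W$, the ghosts $c^I$, and the modes $\xi_a,\ \partial_{[a}\xi_{b]},\ \varepsilon$, which span $\mathfrak p^*$. So the first page is
$$\Big(\Lambda\mathfrak k^*\otimes\mathbb C[g]\otimes\Lambda[\theta]\otimes\mathrm{Sym}\,\overline{\mathcal W}\otimes C^\bullet(\mathfrak p,\mathrm{Sym}\,\mathcal W)\Big)^{G\times K}.$$

By S3, $s_1$ acts on $\mathcal W$ through the given representation of $\mathfrak p$. On $\mathfrak p^*$ it is quadratic, and so it defines a bracket. This is the bracket of $\mathfrak p$, because $s_1^2=0$ on the first page and the representation is faithful. Thus $s_1$ is the Chevalley-Eilenberg differential of $\mathfrak p$.

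**Step 3: the super-Poincaré algebra.** On $C^\bullet(\mathfrak p,\mathrm{Sym}\,\mathcal W)$ the operator $d'$ acts as a translation with parameter $\theta$. It is absorbed by the change of variable $\xi\to\xi+\theta$, after which only its action on $\overline{\mathcal W}$ remains. The group $G$ acts trivially on the cohomology of $\mathfrak p$, since its Lie algebra is contained in $\mathfrak p$. The $G$-invariant cohomology of $s_1+d'$, with $c^I$ and $g$ left aside, is therefore
$$\mathsf H^\bullet=\mathsf P^\bullet(\mathrm{Sym}\,\overline{\mathcal W})^G\otimes H^\bullet(\mathfrak p,\mathrm{Sym}\,\mathcal W).$$

By the Hochschild-Serre spectral sequence, the second factor is a subquotient of
$$H^\bullet(\mathfrak{so}_4(\mathbb C))\otimes H^\bullet(\mathfrak n,\mathrm{Sym}\,\mathcal W)^G .$$
The cohomology of $\mathfrak{so}_4(\mathbb C)$ has weight zero and lies in degrees $0$, $3$ and $6$. From (2.4), Lemma 2.1 and Theorem 2.7 we obtain:

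- $\mathsf H^0=\mathbb C$ and $\mathsf H^1=0$.
- $\mathsf H^3$ has weights at most zero.
- $\mathsf H^2$ and $\mathsf H^5$ have weight $-1$, and they are subquotients of sums of copies of $H^2(\mathfrak n,\mathrm{Sym}\,\mathcal W)^G$.

As a $K$-module, this last space is contained in a sum of copies of $U_{\mathbb C}$. Indeed, its part which is linear in $\mathcal W$ embeds in $H_1\oplus H_{-1}$, and $H_{\pm1}\cong U_{\mathbb C}$. Its field independent part is spanned by $\varepsilon\varepsilon$ and $\bar\varepsilon\bar\varepsilon$. It is dual to the second exterior powers of the spans of the operators $a^A$ and $b_A$ from Lemma 2.1. These exterior powers embed in $H_{\mp1}$ by acting on the $K$-invariant graviton states, which have extremal helicity. Finally, $U_{\mathbb C}$ is self-dual.

In case (a) the proof is complete, since $\mathsf H^5$ has negative weight.

**Step 4: the gauge group.** In case (b) it remains to show that $g\,d_{\mathfrak k}$ is exact in weight $w$ at each of the spaces
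$$\big(\Lambda^j\mathfrak k^*\otimes\mathsf H^{5-j}\big)^K[g],\qquad j=0,\dots,5 .$$

For $j=0$ the space vanishes because $U$ has no invariant vector. For $j=4$ it vanishes because $\mathsf H^1=0$. For $j=1$, Whitehead's lemma shows that an invariant cocycle is the coboundary of an invariant $0$-cochain, and hence is zero.

For $j=2,3,5$ the cochains have negative weight apart from powers of $g$. Elements of weight $w\ge0$ are therefore divisible by $g$, and exactness for $d_{\mathfrak k}$ suffices.

- For $j=2$ this is the second lemma of Whitehead.
- For $j=3$ the cohomology is $\big(H^3(\mathfrak k)\otimes(\mathsf H^2)^{\mathfrak k}\big)^K$. Here $H^3(\mathfrak k)$ is the space of invariant quadratic forms on $\mathfrak k$, and $(\mathsf H^2)^{\mathfrak k}$ lies in a sum of copies of $(U_0)_{\mathbb C}$. A nonzero class would give an invariant cubic form on $\mathfrak k\oplus U_0$.
- For $j=5$ the cohomology is $H^5(\mathfrak k)^K$, the space of $K$-invariant cubic forms on $\mathfrak k$.

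The last two groups vanish by hypothesis. ∎

## 4 BV formalism and renormalization

### 4.1 The anomalous Master Ward Identity

Fix renormalized time-ordered products for the free action $S_0$. We require the usual axioms: causal factorization, field independence, the action Ward identity, the field equation, unitarity, local covariance, almost homogeneous scaling, the microlocal spectrum condition, and regular dependence on the metric. We also require $K$-invariance.

The constructions of [HW1, HW2, Ho, Za] provide such products for normally hyperbolic and twisted Dirac operators. Invariance under $K$ is obtained by averaging in each step of the induction. As in [FR], the antifields are external, and all terms containing them belong to the interaction $V$.

We use the following result of [BD, Ho], in the form of [FR, Prop. 4.1]. A proof for general field content and open algebras is given in [Fr].

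**Proposition 4.1.** *For an even local functional $V$ with compact support,*
$$\big\{e_{\mathcal T_{\rm r}}^{iV/\hbar},S_0\big\}_\star=\frac i\hbar\,e_{\mathcal T_{\rm r}}^{iV/\hbar}\cdot_{\mathcal T_{\rm r}}\mathcal M(V),\qquad\mathcal M(V)=\tfrac12\{S_0+V,S_0+V\}-i\hbar\triangle_r(V).$$
*The anomaly $\triangle_r$ is a formal power series in $V$ and $\hbar$. Its Taylor coefficients are local, covariant and field independent, and they depend polynomially on the jets of the curvature. The map $\mathcal M$ raises the ghost number by one. It is homogeneous for the weights of Section 3.1 when $\hbar$ is given weight $-2$.*

The operator $\{\cdot,S_0\}_\star$ is nilpotent, and the odd element $\mathcal M(V)$ has time-ordered square zero. Applying the operator twice therefore gives the consistency condition
$$\mathcal M'(V)\big[\mathcal M(V)\big]=0,\qquad\text{where}\quad\mathcal M'(V)[X]=\{X,S_0+V\}-i\hbar\triangle_V(X).\tag{4.1}$$

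We now pass to the algebraic adiabatic limit of [FR]. Insert $V=\int fv$, with $v\in\Omega[[\hbar]]$ and a test function $f$, and evaluate where $f\equiv1$. By locality this defines $\mathcal M$ on classes modulo null forms, and (4.1) continues to hold.

The result again lies in $\mathcal L[[\hbar]]$. It is covariant and $K$-invariant. By field independence, its integrand is built from derivatives of $v$ with respect to the jet variables and from their covariant derivatives. So it contains no undifferentiated $U_0$-ghost.

The infinite series cause no difficulty. Count each field once, and each antifield, each $g$ and each $\hbar$ twice. Field independent terms can be dropped, and every other term of the interactions used below has count at least three. A contraction preserves the count. The $l$-th Taylor coefficient of $\mathcal M$ carries a factor $\hbar^{1-l}$, and $\{\cdot,S_0\}$ lowers the count by one. This coefficient therefore has count at least $l+1$, so only finitely many coefficients contribute to any given term.

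### 4.2 Solution of the quantum master equation

**Theorem 4.2.** *Consider a four-dimensional supergravity which is ungauged, or whose vector fields admit no nonzero $K$-invariant linear or cubic form. For every choice of time-ordered products as above, there are local covariant counterterms $W_L\in\mathcal L$ of ghost number zero and weight $2L-2$ such that*
$$V=S-S_0+\sum_{L\ge1}\hbar^LW_L$$
*solves the renormalized quantum master equation*
$$\tfrac12\{S_0+V,S_0+V\}-i\hbar\triangle_r(V)\sim0$$
*on every Ricci-flat globally hyperbolic spin spacetime.*

*Proof.* For $V=S-S_0$, the classical master equation gives $\mathcal M(V)=O(\hbar)$. Suppose that $W_1,\dots,W_{L-1}$ have been chosen so that
$$\mathcal M(V)=\hbar^La+O(\hbar^{L+1}).$$
Both $V$ and $\mathcal M(V)$ have total weight $-2$. So $a\in\mathcal L$ has ghost number one and weight $2L-2\ge0$.

Since $\mathcal M'(V)=s+O(\hbar)$, the lowest order of (4.1) is $sa\sim0$. By Theorem 3.3 there is $b\in\mathcal L$ of ghost number zero and weight $2L-2$ with $a\sim sb$. By unitarity $a$ is real, so we may take $b$ real. With $W_L=-b$ we obtain
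$$\mathcal M(V+\hbar^LW_L)=\hbar^L(a-sb)+O(\hbar^{L+1})\sim O(\hbar^{L+1}).$$
This completes the induction. ∎

The Lie algebra $\mathfrak{so}(8)$ has no invariant polynomial of degree one or three. Theorem 4.2 therefore applies to both standard versions of maximal supergravity.

**Corollary 4.3.** *The $N=8$ supergravity of Cremmer and Julia and the $SO(8)$ gauged supergravity of de Wit and Nicolai have solutions of the renormalized quantum master equation to all orders.*

By [FR, Sect. 4], such a solution defines a nilpotent quantum BV operator
$$\hat sX=\{X,S_0+V\}-i\hbar\triangle_V(X)$$
in the algebraic adiabatic limit. Its cohomology is the algebra of gauge invariant observables of the interacting theory.

## 5 Conclusions and outlook

We have shown that the obstruction to the renormalized QME vanishes for a large class of four-dimensional supergravities. Every admissible renormalization prescription can be corrected by local counterterms so that diffeomorphisms, vector gauge transformations and all local supersymmetries are preserved together.

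Supersymmetry enters only through its action on the free field strengths, so the lack of auxiliary fields plays no role. Theorem 2.7 holds without any restriction on the weight or on the helicities. The candidates which remain in the proof of Theorem 3.3 are of Chern-Simons type, and they are associated with invariant linear or cubic forms, as in theories without supersymmetry.

The result is a statement about formal power series, in which the cosmological constant is treated as part of the interaction. It does not assert ultraviolet finiteness or the existence of positive states. Nor does it address global anomalies or the compatibility of supersymmetry with $E_{7(7)}$ duality.

We have not treated noncompact or abelian gaugings, or gauge groups with a cubic invariant. In the last case one has to determine the coefficient of the ordinary chiral anomaly. The argument on the Grassmannian is specific to four dimensions, and it does not settle the corresponding question in ten or eleven.

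## A Appendix

We prove Proposition 3.2. The recursion is the standard one [He, BBH], and we have to check that it produces no additional undifferentiated ghosts $c$.

Let $S^{(1)}$ be the sum of the classical action, the coupling of the gauge transformations to the antifields, and the terms
$$g\int\big(c^I\varepsilon^\ddagger t_I\varepsilon+\tfrac12c^\ddagger[c,c]\big).$$
Let $\iota_I$ be the derivative with respect to the undifferentiated ghost $c^I$, and put $J_I=0$ for indices in $U_0$. By S2, and with the usual signs, $\iota_IS^{(1)}=gJ_I$. We add only $K$-invariant terms annihilated by all $\iota_I$. Each partial sum $S^{(k)}$ then satisfies
$$\iota_I\{S^{(k)},S^{(k)}\}=\pm2g\{J_I,S^{(k)}\}=0 .$$

Suppose that $\{S^{(k)},S^{(k)}\}$ has no component of antifield number less than $k$. For $k=1$ this is gauge invariance. By the Jacobi identity, its component $D_k$ of antifield number $k$ is closed under the Koszul-Tate differential $\delta$. It contains $k+1\ge2$ ghosts.

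Moreover, $D_k$ has an integrand without undifferentiated $c$. To find one, use Euler's identity to express $D_k$ through its Euler-Lagrange derivatives with respect to the antifields, which are annihilated by the $\iota_I$. The recursion continues if we can solve $\delta S_{k+1}=-\frac12D_k$ among such integrands.

Use the filtration from the proof of Theorem 3.3, and Lemma 3.1 with $U$ in place of $U_0$. It suffices to prove exactness for the flat free differential $\delta_0$, acting on the groups $\mathrm{Tor}_0$, in antifield number $k\ge1$ and with $m\ge2$ ghosts.

For each free field, the Koszul-Tate complex of jets is a free resolution of its on-shell jets, of length at most two [BBH]. Fix the field content, with at least one factor from these complexes. Let $E$ be the tensor product of $\mathrm{Sym}\,\overline{\mathcal W}$ with the corresponding on-shell modules, and let $\Gamma$ be the tensor product of the jets of the $m$ ghosts. The homology in question is a direct summand of $\mathrm{Tor}_k(\Gamma\otimes E)$.

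If one of the ghosts is $\xi$ or $\varepsilon$, then $\Gamma\otimes E$ is free and this group vanishes. Otherwise $\Gamma$ is a sum of copies of $\mathfrak m^{\otimes m}$, and by (3.1) the group is a sum of copies of $\mathrm{Tor}_{k+m}(E)$. Now $E$ has projective dimension at most two, because tensoring the free resolution of one factor with the other factors gives a free resolution of $E$. Since $k+m\ge3$, the group vanishes in this case too.

The weight is preserved throughout, and invariance under $G\times K$ is obtained by projecting onto the invariants. As $S_{k+1}$ contains $k+1$ ghosts, the sum of all terms is a formal power series with the required properties. ∎

## References

[BBH] G. Barnich, F. Brandt, M. Henneaux, *Local BRST cohomology in gauge theories*, Phys. Rep. 338 (2000) 439.

[BBS] L. Baulieu, G. Bossard, S. P. Sorella, *Finiteness properties of the N=4 super-Yang-Mills theory in supersymmetric gauge*, hep-th/0605164.

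[BD] F. Brennecke, M. Dütsch, *Removal of violations of the Master Ward Identity in perturbative QFT*, Rev. Math. Phys. 20 (2008) 119.

[BHN] G. Bossard, C. Hillmann, H. Nicolai, *E7(7) symmetry in perturbatively quantised N=8 supergravity*, JHEP 12 (2010) 052.

[BHS] G. Bossard, P. S. Howe, K. S. Stelle, *The ultra-violet question in maximally supersymmetric field theories*, Gen. Rel. Grav. 41 (2009) 919.

[Br1] F. Brandt, *Anomaly candidates and invariants of D=4, N=1 supergravity theories*, hep-th/9306054.

[Br2] F. Brandt, *Local BRST cohomology in minimal D=4, N=1 supergravity*, Ann. Phys. 259 (1997) 253.

[BS] G. Bossard, K. S. Stelle, *The ultraviolet problem in supergravity*, arXiv:2503.01648.

[BV] I. A. Batalin, G. A. Vilkovisky, *Gauge algebra and quantization*, Phys. Lett. B 102 (1981) 27.

[CJ] E. Cremmer, B. Julia, *The SO(8) supergravity*, Nucl. Phys. B 159 (1979) 141.

[dWN] B. de Wit, H. Nicolai, *N=8 supergravity*, Nucl. Phys. B 208 (1982) 323.

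[EFK] H. Elvang, D. Z. Freedman, M. Kiermaier, *A simple approach to counterterms in N=8 supergravity*, arXiv:1003.5018.

[FR] K. Fredenhagen, K. Rejzner, *Batalin-Vilkovisky formalism in perturbative algebraic quantum field theory*, Commun. Math. Phys. 317 (2013) 697.

[Fr] M. B. Fröb, *Anomalies in time-ordered products and applications to the BV-BRST formulation of quantum gauge theories*, Commun. Math. Phys. 372 (2019) 281.

[FvP] D. Z. Freedman, A. Van Proeyen, *Supergravity*, Cambridge University Press, 2012.

[He] M. Henneaux, *Spacetime locality of the BRST formalism*, Commun. Math. Phys. 140 (1991) 1.

[HL] D. Halpern-Leistner, *The derived category of a GIT quotient*, J. Amer. Math. Soc. 28 (2015) 871.

[HM] B. Henning, T. Melia, *Constructing effective field theories via their harmonics*, arXiv:1902.06754.

[Ho] S. Hollands, *Renormalized quantum Yang-Mills fields in curved spacetime*, Rev. Math. Phys. 20 (2008) 1033.

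[HW1] S. Hollands, R. M. Wald, *Existence of local covariant time ordered products of quantum fields in curved spacetime*, Commun. Math. Phys. 231 (2002) 309.

[HW2] S. Hollands, R. M. Wald, *Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes*, Rev. Math. Phys. 17 (2005) 227.

[Ma] N. Maggiore, *Algebraic renormalization of N=2 super Yang-Mills theories coupled to matter*, hep-th/9501057.

[MPW] N. Maggiore, O. Piguet, S. Wolf, *Algebraic renormalization of N=1 supersymmetric gauge theories*, hep-th/9507045.

[PR] R. Penrose, W. Rindler, *Spinors and Space-Time*, Vol. 1, Cambridge University Press, 1984.

[Si] W. Siegel, *Inconsistency of supersymmetric dimensional regularization*, Phys. Lett. B 94 (1980) 37.

[Te] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000) 1.

[We] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.

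[Za] J. Zahn, *The renormalized locally covariant Dirac field*, Rev. Math. Phys. 26 (2014) 1330012.
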